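\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{General solution of the (2+1) dimensional multicomponent long wave--short wave system and collisions of bright solitons with arbitrary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bright solitons of the (2+1) dimensional system of $n$ short waves and one long wave are Gram determinants of finite order. We prove that a Gram determinant of infinite order gives the general solution. For every $n$, every choice of signs in the nonlinearity, and all smooth initial data of Sobolev class in $x$, the Cauchy problem has exactly one solution, which is regular for all time and is built from a single linear equation on the initial plane. No smallness, spectral assumption or decay in $y$ is needed. We also give the exact regularity condition for the $m$-soliton solution. We then determine, along each short wave ray, the outcome of a collision of $m$ solitons with an arbitrarily large disturbance confined to a strip. The long wave solitons recover their shapes, and the phase shifts, short wave amplitudes and radiation are given by linear integral equations. Solutions of finite mass scatter. An example shows that the recovery need not be uniform across rays, and that every bright line soliton is unstable.
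\end{abstract}

\section{Introduction}
Integrable equations with several components attract attention largely because their solitons carry a polarization, which collisions can change. A basic example in two space dimensions is the long wave--short wave resonance interaction (LSRI) system
\begin{equation}\label{lsri}
i(S_t+S_y)-S_{xx}+LS=0,\qquad L_t=2\,(S\sigma S^\dagger)_x .
\end{equation}
Here $S=(S^{(1)},\dots,S^{(n)})$ is the row of short waves, $L$ is the real long wave, and $\sigma=\diag(\sigma_1,\dots,\sigma_n)$ with $\sigma_j=\pm1$. The cases $n=1$ and $n=2$ were derived in refs.~\cite{oof} and \cite{omo}.

For $\sigma=1$, Kanna, Vijayajayanthi, Sakkaravarthi and Lakshmanan \cite{kvsl} obtained the bright $m$-soliton solution as a Gram determinant. They gave a necessary condition for its regularity, supplemented by sufficient inequalities for $m=2,3$. They found that collisions redistribute the short wave intensities and are elastic in $L$. Ref.~\cite{skvl} extends this to arbitrary $\sigma$ and to resonant solitons. Mixed, dark, rational and dromion solutions are also known \cite{mixed,chen,radha}, and Ustinov \cite{ust} has given determinants of finite order that contain arbitrary functions. These families do not tell us whether a prescribed initial wave stays regular, or what happens when solitons meet it.

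Inverse scattering has been developed for two neighbouring problems. One is the $y$-independent reduction \cite{yo,wyz}. The other is the scalar system in characteristic variables, where it becomes the equation of Fokas \cite{fokas}. That equation is solved by the scattering transform of the Davey--Stewartson I equation \cite{fs}, with $y$ as the evolution variable. The physical initial plane $t=0$ is not characteristic, and both $S$ and $L$ are prescribed on it. Kaup \cite{kaup} treated the corresponding difficulty for the three-wave equations. For \eqref{lsri} we know of no earlier solution of this Cauchy problem, nor of a proof of global existence for large data, even when $n=1$.

We solve it here for all $n$ and $\sigma$ (Theorem~\ref{main}). The verification of the formula is a dressing argument in the manner of Zakharov and Shabat \cite{zs}. The idea of recovering a flow from the propagator of its initial Lax operator is familiar from the Toda lattice \cite{symes}. The new points are the construction of the kernel from Cauchy data and a bound for its resolvent that involves only the local mass of $S$. The bound holds for mixed signs because components of opposite sign are integrated from opposite ends of the $x$ axis.

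Section 2 introduces the linear problem, and section 3 states and proves the general solution. In section 4 we settle the regularity of the solitons of ref.~\cite{kvsl}. Section 5 contains the asymptotic analysis, and section 6 draws the consequences for collisions. We conclude in section 7.

\section{The linear problem}
Call a function \emph{admissible} if, for every $l$, it is a $C^\infty$ function of its other arguments with values in $H^l(\R_x)$. Nothing is required as $|y|\to\infty$. We suppress the argument $x$ and write $\|\cdot\|$ for $L^2$ norms and the associated operator norms. Put
\[
p=y-t,\qquad q=y,\qquad D=\partial_q+i\partial_x^2,\qquad \Pi_\pm=\tfrac12(1\pm\sigma).
\]
Then $D(ab)=(Da)b+2ia_xb_x+aDb$, and \eqref{lsri} reads
\begin{equation}\label{char}
DS=iLS,\qquad L_p=-2(S\sigma S^\dagger)_x .
\end{equation}
The data $S_0,L_0$ are given on $p=q$, and $t\ge0$ means $p\le q$. A line $p=\mathrm{const}$ in the $(y,t)$ plane is called a \emph{ray}. Since $L$ is real, the matrix $\int S^\dagger S\,dx$ is constant on each ray.

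For a row $S\in L^2$ and a scalar function $u$ define
\[
r_S[u]=\int_{-\infty}^xS^\dagger u\,dx'-\Pi_-\int_{-\infty}^\infty S^\dagger u\,dx',\qquad M_Su=S\sigma\, r_S[u].
\]
On rows these operators act entry by entry. The kernel of $M_S$ is the sum of $S^{(j)}(x)S^{(j)}(x')^*$ over $\sigma_j=1$ when $x'<x$, and over $\sigma_j=-1$ when $x'>x$. Hence
\begin{equation}\label{M}
\begin{gathered}
2\,\mathrm{Re}\langle u,M_Su\rangle=\Big|\int S^\dagger u\,dx\Big|^2\ge0,\qquad \|M_S\|\le\|S\|^2,\\
\|M_S-M_{\tilde S}\|\le(\|S\|+\|\tilde S\|)\,\|S-\tilde S\|.
\end{gathered}
\end{equation}

Let $(S,L)$ be an admissible solution, let $u$ be admissible, and put $F=(D-iL)u$. From $\partial_q(S^\dagger u)=i(S_x^\dagger u-S^\dagger u_x)_x+S^\dagger F$ we get $Dr_S[u]=2iS_x^\dagger u+r_S[F]$. Therefore $(D-iL)M_Su=2i(S\sigma S^\dagger)_xu+M_SF$, and by \eqref{char}
\begin{equation}\label{lax}
[\,D-iL,\ \partial_p+M_S\,]=0 .
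\end{equation}
This is the known Lax pair (see ref.~\cite{ust}) with a particular choice of integration constants.

Now take admissible data and restrict the pair to the initial plane. For each $\eta\in\R$ let the row $\psi(\eta)=\psi(\eta;q)$ solve
\begin{equation}\label{lin}
D\psi=iL_0(q)\psi-M_{S_0(q)}\psi\quad(q\ge\eta),\qquad \psi(\eta;\eta)=S_0(\eta).
\end{equation}
The operator on the right is bounded on every $H^l$ and smooth in $q$. So Duhamel iteration gives a unique admissible solution for all $q\ge\eta$. By \eqref{M} the evolution is a contraction in $L^2$. With $s(\eta)=\|S_0(\eta)\|$, the $n\times n$ matrix
\[
N(q,\eta)=\int S_0(q)^\dagger\psi(\eta;q)\,dx\qquad(\eta\le q)
\]
therefore has norm at most $s(q)s(\eta)$.

\section{General solution}
Fix $p\le q$. On $L^2([p,q];\mathbb C^n)$ let $\mathcal N$ be the Volterra operator with kernel $N(\eta,\eta')$, $\eta'<\eta$. Let $\Gamma(x)$ be the Gram operator with kernel $\int_{-\infty}^x\psi(\eta;q)^\dagger\psi(\eta';q)\,dx'$. Define
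\[
W=1-\mathcal N,\qquad C=W^\dagger\Pi_-W-\Pi_-,\qquad K=\Gamma(x)+C .
\]
For the system of ref.~\cite{kvsl}, $C=0$. In general $C$ is Hermitian, with kernel
\begin{equation}\label{C}
C(\eta,\eta')=-\Pi_-N(\eta,\eta')+\int_\eta^qN(\zeta,\eta)^\dagger\Pi_-N(\zeta,\eta')\,d\zeta\qquad(\eta'<\eta).
\end{equation}
Thus the kernel of $K$ is independent of $p$ and is smooth up to the diagonal from either side. For a row $w(\eta)$ we write
\[
(w\circ K)(\eta)=\int_p^qw(\eta')\sigma K(\eta',\eta)\,d\eta'.
\]

\begin{theorem}\label{main}
For all $n$, all $\sigma$ and all admissible data $(S_0,L_0)$, system \eqref{lsri} has exactly one admissible solution, and it exists for all $t\in\R$. For $t\ge0$ the equation
\begin{equation}\label{glm}
w-w\circ K=\psi\qquad\text{on }[p,q]=[y-t,y]
\end{equation}
is uniquely solvable at every point, the Fredholm determinant $f=\det(1-\sigma K)$ is positive, and
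\begin{equation}\label{sol}
S=w(p),\qquad L=L_0(x,y)-2\,\partial_x^2\log f .
\end{equation}
Moreover $\|(1-\sigma K)^{-1}\|\le e^{2\mu}$, where $\mu=\int_{y-t}^ys(\eta)^2d\eta$.
\end{theorem}

By Schur's formula, $g^{(j)}=fS^{(j)}$ is a bordered determinant, just as for solitons. Negative times follow from the symmetry
\begin{equation}\label{rev}
(x,y,t,S,L)\mapsto(-x,-y,-t,S^*,L).
\end{equation}
The two halves join smoothly, since \eqref{lsri} determines all $t$-derivatives at $t=0$.

\subsection{Proof of the determinant formula}
\emph{(i) Identities for the kernel.} Let $r(\eta)=r_{S_0(q)}[\psi(\eta)]$. Its limits at $x=\pm\infty$ are $\pm\Pi_\pm N(q,\eta)$. Since $\psi(q)=S_0(q)$, formula \eqref{C} gives $r(\eta)=K(q,\eta)$. By \eqref{lin},
\[
\partial_q\big(\psi(\eta)^\dagger\psi(\eta')\big)=\partial_x\big(i\psi_x(\eta)^\dagger\psi(\eta')-i\psi(\eta)^\dagger\psi_x(\eta')-r(\eta)^\dagger\sigma r(\eta')\big).
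\]
Integrate this over $\R$. The kernel of $\Gamma(\infty)$ then has $q$-derivative $-N(q,\eta)^\dagger N(q,\eta')$, and it equals $N(\eta,\eta')$ at $q=\eta>\eta'$. Hence
\begin{equation}\label{energy}
\Gamma(\infty)=\mathcal N+\mathcal N^\dagger-\mathcal N^\dagger\mathcal N=1-W^\dagger W .
\end{equation}
If we integrate over $(-\infty,x)$ instead, the contribution of $-\infty$ cancels $\partial_qC$. Together with \eqref{lin} this yields
\begin{equation}\label{ids}
\begin{aligned}
K_x(\eta',\eta)&=\psi(\eta')^\dagger\psi(\eta),\\
DK(\eta',\eta)&=2i\psi_x(\eta')^\dagger\psi(\eta)-K(\eta',q)\sigma K(q,\eta),\\
D\psi(\eta)&=iL_0\psi(\eta)-\psi(q)\sigma K(q,\eta).
\end{aligned}
\end{equation}

\emph{(ii) Solvability.} Let $\Gamma$ be any Hermitian operator with $0\le\Gamma\le\Gamma(\infty)$, and put
\[
G=\sigma-C-\Gamma=\Pi_+-W^\dagger\Pi_-W-\Gamma .
\]
Write $h_\pm=\Pi_\pm h$. The upper bound on $\Gamma$, with \eqref{energy}, and the lower bound give respectively
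\[
\langle h_+,Gh_+\rangle\ge\|\Pi_+Wh_+\|^2,\qquad \langle h_-,Gh_-\rangle\le-\|\Pi_-Wh_-\|^2 .
\]
The kernel of $(\Pi_\pm\mathcal N\Pi_\pm)^l$ is bounded by $s(\eta)s(\eta')\big(\int_{\eta'}^\eta s^2\big)^{l-1}/(l-1)!$. By the Schur test with weight $s$, this operator has norm at most $\mu^l/l!$. The Neumann series then gives $\|\Pi_\pm Wh_\pm\|\ge e^{-\mu}\|h_\pm\|$. As $G$ is Hermitian,
\begin{equation}\label{coer}
\mathrm{Re}\langle h,\sigma Gh\rangle=\langle h_+,Gh_+\rangle-\langle h_-,Gh_-\rangle\ge e^{-2\mu}\|h\|^2 .
\end{equation}
So $G$ is invertible and $\|G^{-1}\|\le e^{2\mu}$. For $\Gamma=\Gamma(x)$ we have $\sigma G=1-\sigma K$, and the adjoint of \eqref{glm} is $G\sigma w^\dagger=\psi^\dagger$. Thus $w$ exists and is unique, and
\begin{equation}\label{rho}
\rho=\int_p^qw\sigma\psi^\dagger d\eta=\langle G^{-1}\psi^\dagger,\psi^\dagger\rangle
\end{equation}
is real.

\emph{(iii) Smoothness.} The substitution $\eta=p+\tau(q-p)$ moves \eqref{glm} to the interval $0\le\tau\le1$ and preserves the diagonal. The resulting operator is smooth in $(x,p,q)$ for $p\le q$. Its derivatives are bounded uniformly in $x$ and locally uniformly in $(p,q)$, and by (ii) so are those of its inverse. Splitting the integral in \eqref{glm} at $\eta'=\eta$ shows that $w$ is also smooth in $\tau$. Since $\psi$ is admissible, so are $w$ and $\rho$.

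\emph{(iv) The two equations.} Put $L=L_0+2\rho_x$. Apply $D$ to \eqref{glm}, remembering that $q$ is also the upper limit of integration. By \eqref{ids},
\[
Dw-(Dw)\circ K=iL_0\psi+2i\rho_x\psi+\big[w(q)-(w\circ K)(q)-\psi(q)\big]\sigma K(q,\cdot).
\]
The bracket vanishes by \eqref{glm}, so the right side is $iL\psi$. Unique solvability gives $Dw=iLw$, and in particular $DS=iLS$.

Differentiating \eqref{glm} in $p$ gives $w_p-w_p\circ K=-S\sigma K(p,\cdot)$. Using the adjoint of \eqref{glm} twice,
\[
\int_p^q w_p\sigma\psi^\dagger d\eta=\int_p^q(w_p-w_p\circ K)\sigma w^\dagger d\eta=-S\sigma\big(S-\psi(p)\big)^\dagger .
\]
The lower limit in \eqref{rho} adds $-S\sigma\psi(p)^\dagger$ to $\rho_p$. Hence $\rho_p=-S\sigma S^\dagger$, which gives the second equation of \eqref{char}. At $p=q$ we have $S=S_0$ and $\rho=0$.

\emph{(v) The determinant.} The matrix $N(\eta,\eta)$ is Hermitian, so both one-sided limits of $K$ give the same real value of $\tr\sigma K(\eta,\eta)$. The Fredholm series is therefore well defined. It equals $\det_2(1-\sigma K)\exp(-\int\tr\sigma K(\eta,\eta)\,d\eta)$, where $\det_2$ is the regularized determinant \cite{simon}. For $0\le\lambda\le1$, $\det(1-\lambda\sigma K)$ is real because $K$ is Hermitian, and it is nonzero by \eqref{coer}. So $f>0$. Finally $K_x$ has rank one, and $\partial_x\log f=-\tr(G^{-1}K_x)=-\rho$. This proves \eqref{sol}.

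\subsection{Uniqueness and dependence on the data}
Let $(S,L)$ be any admissible solution. At fixed $q$, let $V_q(p,\eta)$ be the propagator of $u_p=-M_{S(p,q)}u$ from $\eta$ to $p\ge\eta$. By \eqref{M} it is a contraction, and its inverse has norm at most $\exp\int_\eta^ps^2$.

Put $u(p,q)=V_q(p,\eta)S(\eta,q)$. By \eqref{lax}, $F=(D-iL)u$ satisfies $F_p=-M_SF$. It vanishes at $p=\eta$, hence everywhere. So $u(q,q)$ solves \eqref{lin}, that is,
\begin{equation}\label{transport}
V_q(q,\eta)\,S(\eta,q)=\psi(\eta;q).
\end{equation}

Take a second solution, marked by tildes, and set
\begin{gather*}
d_0(\eta)=\|S_0(\eta)-\tilde S_0(\eta)\|,\qquad d(\eta)=\|S(\eta,q)-\tilde S(\eta,q)\|,\qquad \hat s=s+\tilde s,\\
\nu=\int_p^q\hat s^2d\eta,\qquad \epsilon=\int_p^q\big(\hat s\,d_0+\sup_x|L_0-\tilde L_0|\big)d\eta .
\end{gather*}
Duhamel's formula and \eqref{M} give $\|\psi(\eta)-\tilde\psi(\eta)\|\le d_0(\eta)+\epsilon\hat s(\eta)$ and $\|V_q(q,\eta)-\tilde V_q(q,\eta)\|\le\int_\eta^q\hat s\,d$. Then \eqref{transport} implies
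\begin{equation}\label{gron}
d(\eta)\le e^{\nu}\Big(d_0(\eta)+\epsilon\hat s(\eta)+\hat s(\eta)\int_\eta^q\hat s\,d\Big).
\end{equation}
Multiply by $\hat s$ and apply Gronwall's lemma to $\int_\eta^q\hat s\,d$. We obtain
\begin{equation}\label{lip}
\|S(p,q)-\tilde S(p,q)\|\le\mathrm{const}\,\big(d_0(p)+\epsilon\hat s(p)\big),
\end{equation}
with a constant that depends only on an upper bound for $\nu$. If the data agree on $[p,q]$, then $S=\tilde S$ on the triangle over this interval, and so $L=\tilde L$ there. This completes the proof of Theorem~\ref{main}.

\subsection{The solution in a quadrant}
For section 5 we need a version with a fixed interval of integration. Fix $R$ and let $L^R(q)$ be the long wave on the ray $p=R$. For $p\le R\le q$ make three changes.
\begin{itemize}
\item Continue $\psi(\eta;q)$, $p\le\eta\le R$, beyond $q=R$ by $D\psi=iL^R\psi$.
\item Keep $W$ and $C$ at their values for $q=R$.
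\item Take all $\eta$-integrals over $[p,R]$.
\end{itemize}
Then the solution of Theorem~\ref{main} satisfies
\begin{equation}\label{quad}
S=w(p),\qquad L=L^R+2\rho_x .
\end{equation}

Indeed, the continuation is unitary, so \eqref{energy} persists and \eqref{coer} holds with $\mu=\int_p^Rs^2$ for all $q\ge R$. The identities \eqref{ids} hold with $L^R$ for $L_0$ and without the terms containing $K(q,\cdot)$, and the upper limit no longer contributes. So (iii) and (iv) show that \eqref{quad} solves \eqref{char}. It has the correct $S$ on $q=R$ and the correct $L$ on $p=R$.

For any solution with these boundary values, section 3.2 shows that $V_q(R,\eta)S(\eta,q)$ solves $Du=iL^Ru$ with a prescribed value at $q=R$. The argument leading to \eqref{gron}, now with $d_0=\epsilon=0$, shows that there is only one such solution.

\section{The $m$-soliton solution of Kanna \emph{et al}}
Let $k_1,\dots,k_m$ be distinct, with $k_i^*+k_j\ne0$ and $\omega_i+\omega_j^*\ne0$ for all $i,j$. Let $\phi$ be the row with entries $\phi_j=\exp(k_jx-ik_j^2q)$. Let $c$ be the $m\times n$ matrix with rows $c_j=\alpha_je^{-\omega_jp}$, $\alpha_j\ne0$. After transposition, the solution of refs.~\cite{kvsl,skvl} is
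\begin{equation}\label{msol}
\begin{gathered}
S=\phi(1+BA)^{-1}c,\qquad L=-2\partial_x^2\log\det(1+BA),\\
A_{ij}=\frac{\phi_i^*\phi_j}{k_i^*+k_j},\qquad B_{ij}=-\frac{c_i\sigma c_j^\dagger}{\omega_i+\omega_j^*}.
\end{gathered}
\end{equation}
Subscripts $R$ and $I$ denote real and imaginary parts. We split matrices into blocks of sizes $m_\pm$ according to $J=\diag(\mathrm{sgn}\,k_{jR})$.

\begin{theorem}\label{reg}
The function $\det(1+BA)$ has no zero in $\R^3$ if and only if $B_{++}\ge0$ and $B_{--}\le0$. For $\sigma=1$ this holds if and only if $k_{jR}\omega_{jR}<0$ for every $j$.
\end{theorem}

The condition on $B$ does not depend on $p$. Thus the necessary condition of ref.~\cite{kvsl} is sufficient for all $m$ and $n$, and no further inequality is needed. Block sign conditions of this kind are known for the potentials of the nonstationary Schr\"odinger operator \cite{bppp}.

\subsection{Proof of the regularity condition}
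Call a Hermitian matrix $X$ \emph{$J$-positive} if $JX+XJ>0$, that is, if $X_{++}>0$ and $X_{--}<0$. Such a matrix is invertible, and its inverse is $J$-positive. The matrix $Q_{ij}=1/(k_i^*+k_j)$ is $J$-positive, because $Q_{++}$ and $-Q_{--}$ are Gram matrices of exponentials on half-lines. So is $A=\Phi^\dagger Q\Phi$, where $\Phi=\diag(\phi_j)$.

Suppose that $JB+BJ\ge0$ and $h=-BAh$. Then
\[
\mathrm{Re}\langle JAh,h\rangle=-\mathrm{Re}\langle JAh,BAh\rangle\le0,
\]
which forces $h=0$. This proves sufficiency.

Conversely, if the determinant has no zero, the numbers $\ind_\pm$ of positive and negative eigenvalues of $A^{-1}+B$ do not depend on $x$. As $x\to+\infty$,
\[
(1\oplus\Phi_{--})(A^{-1}+B)(1\oplus\Phi_{--})^\dagger\to B_{++}\oplus(Q^{-1})_{--}.
\]
Hence $\ind_-\ge m_-+\ind_-B_{++}$. In the same way $x\to-\infty$ gives $\ind_+\ge m_++\ind_+B_{--}$. Since $\ind_++\ind_-=m$, necessity follows.

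For $\sigma=1$ the diagonal entries of $B$ force $k_{jR}\omega_{jR}<0$. Under that condition $B_{++}=\int_{-\infty}^p(cc^\dagger)_{++}dp'$ and $B_{--}=-\int_p^\infty(cc^\dagger)_{--}dp'$ have the required signs. \qed

\subsection{Solitons as a special case of the general solution}
Call \eqref{msol} \emph{nondegenerate} if $B$ is $J$-positive. For $\sigma=1$ this covers every regular solution with distinct $\omega_j$. Put
\[
\Omega=B^{-1}+A,\quad \chi=\phi\Omega^{-1},\quad E_j=\chi_j\phi_j^*,\quad \kappa_j=|k_{jR}|,\quad v_j=-2k_{jI}.
\]
Then $S=\chi B^{-1}c$ and $L=-2(\chi\phi^\dagger)_x=-2\partial_x\sum_jE_j$.

At a given point, call the index $j$ \emph{large} if $|\phi_j|\ge1$ and \emph{small} otherwise. Set $(z_j,\Lambda_j)=(1/\phi_j,\phi_j)$ for large $j$ and $(z_j,\Lambda_j)=(\phi_j,1)$ for small $j$. Then $|z_j|=e^{-\kappa_j|x-v_jq|}$.

With $\Lambda=\diag(\Lambda_j)$, the matrix $\hat\Omega=(\Lambda^\dagger)^{-1}\Omega\Lambda^{-1}$ is a polynomial in $z,z^*$. Since $B^{-1}$ and $Q$ are $J$-positive, $J\hat\Omega+\hat\Omega J$ has a positive lower bound on the polydisc $|z_j|\le1$. So $\chi=(\phi\Lambda^{-1})\hat\Omega^{-1}(\Lambda^\dagger)^{-1}$, $\Phi\Omega^{-1}\Phi^\dagger$ and the $E_j$ are smooth functions of $p$ and of $z$ in the closed polydisc. At $z=0$ the matrix $\hat\Omega$ does not couple large and small indices, and therefore $\chi=0$. Consequently
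\begin{equation}\label{decay}
\chi,\ \partial_xE_j\ \text{and all their derivatives are }O\big(\max_le^{-\kappa_l|x-v_lq|}\big),
\end{equation}
locally uniformly in $p$. Every nondegenerate $m$-soliton is thus admissible, and is a special case of \eqref{sol}.

\section{Asymptotic analysis}
Assume that the data coincide for $y\ge R$ with those of a nondegenerate $m$-soliton with distinct $v_j$. We allow $m=0$. For $y<R$ the data are arbitrary admissible functions. By section 3.2, $L^R$ is the long wave of the unperturbed $m$-soliton. We first study the linear equation with this potential, using the unitary map
\[
(Z_qa)(x)=q^{-1/2}e^{-ix^2/4q}\,a(x/q).
\]
Recall that if $Du=0$ and $u\in L^2$, then $Z_q^{-1}u(q)$ converges in $L^2$, as $q\to\infty$, to a unitarily rescaled Fourier transform of $u(0)$.

\begin{lemma}\label{linear}
There are real constants $\delta_j$ such that, with
\[
X_j=\kappa_j(x-v_jq)+\delta_j,\qquad u_j=\sqrt{\kappa_j/2}\;e^{i\arg\phi_j}\sech X_j,
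\]
the following hold as $q\to\infty$.

(a) $L^R+2\sum_j\kappa_j^2\sech^2X_j\to0$ in every $H^l$.

(b) Every admissible solution of $D\psi=iL^R\psi$ satisfies $\|\psi(q)\|_{H^l}\le\mathrm{const}\,\|\psi(R)\|_{H^l}$ and
\begin{equation}\label{res}
\psi=\sum_jb_ju_j+Z_q\psi_++o(1)\ \text{ in }L^2,\qquad \sum_j|b_j|^2+\|\psi_+\|^2=\|\psi\|^2,
\end{equation}
for unique $b_j\in\mathbb C$ and $\psi_+\in L^2$. The convergence is uniform on $L^2$-compact sets of data.
\end{lemma}

\begin{proof}
(a) Call $|x-v_jq|\le\sqrt q$ the $j$th \emph{window}. Outside the windows $\chi$ and $L^R$ are negligible by \eqref{decay}. In the $j$th window we may set $z_l=0$ for $l\ne j$, with an error exponentially small in $q$.

Take $\Lambda_j=1$. The index $j$ is then coupled to the other large indices only through $Q$, and to the other small indices only through $B^{-1}$. Eliminating both groups gives
\[
\det\hat\Omega=\mathrm{const}\,(\lambda_0+\lambda_1|\phi_j|^2),\qquad \chi=\frac{\phi_j\,\gamma_j}{\lambda_0+\lambda_1|\phi_j|^2},
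\]
with a constant row $\gamma_j$. Here $\lambda_0$ and $\lambda_1$ are Schur complements in principal submatrices of $B^{-1}$ and $Q$, so both have the sign of $k_{jR}$. This proves (a). It also shows that each $\chi_l$ is a constant combination of the $u_j$, up to $o(1)$ in $L^2$.

(b) We use the binary Darboux transformation \cite{ms}. For $u\in L^2$ let $U$ be the column with entries $\phi_j^*(k_j^*+\partial_x)^{-1}u$, so that $U_x=\phi^\dagger u$. Put
\begin{equation}\label{T}
Tu=u-\chi U=u-\sum_jE_j(k_j^*+\partial_x)^{-1}u .
\end{equation}
By section 4.2, $T$ is bounded on each $H^l$, uniformly in $q$. We have $\Omega_x=\phi^\dagger\phi$ and $D\Omega=2i\phi_x^\dagger\phi$. Applying $D$ to $\chi\Omega=\phi$ gives $D\chi=iL^R\chi$. If $Du=0$, then $DU=2i\phi_x^\dagger u$, and hence $D(Tu)=iL^RTu$.

These solutions are complete. First, $|Tu|^2=|u|^2-(U^\dagger\Omega^{-1}U)_x$. The boundary terms vanish because $\Phi\Omega^{-1}\Phi^\dagger$ is bounded and $(k_j^*+\partial_x)^{-1}u\in H^1$. So $T$ is an isometry and has closed range.

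Next, fix $q=R$ and let $h\in C_c^\infty$ be orthogonal to all $\chi_j$. Then $Y=\int_{-\infty}^x\chi^\dagger h\,dx'$ has compact support. For $u=h+\phi Y$ we find $(\Omega Y)_x=\phi^\dagger u$. Each $U_j$ vanishes at the end of the axis where $\phi_j$ decays, so $U=\Omega Y$ and $Tu=h$. Such $h$ are dense in the orthogonal complement of the $\chi_j$.

Thus every solution has the form $\psi=Tu+\chi\gamma$, where $Du=0$, $\gamma$ is a constant column, and $\|u\|+|\gamma|\le\mathrm{const}\,\|\psi\|$. Induction on $l$ in \eqref{T} bounds $\|u\|_{H^l}$ by $\mathrm{const}\,\|\psi(R)\|_{H^l}$. This proves the $H^l$ bounds.

Each $(k_j^*+\partial_x)^{-1}u$ is a free wave, and $E_j$ converges boundedly along $x=vq$ for $v\ne v_1,\dots,v_m$. So $Z_q^{-1}Tu$ converges in $L^2$. With the result for $\chi$ in (a), this gives the expansion in \eqref{res}. Its terms are asymptotically orthogonal, which gives the norm identity and uniqueness. The remainder is linear in the data and uniformly bounded in $L^2$, so it tends to zero uniformly on compact sets.
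\end{proof}

Fix a ray $p<R$. This is no restriction, because $R$ can be increased. Apply Lemma~\ref{linear} to the entries of the rows $\psi(\eta;q)$ of section 3.3. We get rows $b_j(\eta)$ and $\psi_+(v;\eta)$, and we define on $[p,R]$ the kernels
\[
K^v(\eta,\eta')=C(\eta,\eta')+\int_{-\infty}^v\psi_+(v';\eta)^\dagger\psi_+(v';\eta')\,dv'+\sum_{v_j<v}b_j(\eta)^\dagger b_j(\eta').
\]
By \eqref{res}, $0\le K^v-C\le\Gamma(\infty)$. So by \eqref{coer} the equations
\begin{equation}\label{limit}
w_j-w_j\circ K^{v_j}=b_j,\qquad w_+(v)-w_+(v)\circ K^v=\psi_+(v)
\end{equation}
are uniquely solvable. Put $\beta_j=\int_p^Rw_j\sigma b_j^\dagger\,d\eta$, which is real.

\begin{theorem}\label{asym}
Under the assumption above, $\beta_j<1$. Set
\begin{equation}\label{shift}
\Delta_j(p)=\tfrac12\log(1-\beta_j),\qquad a_j(p)=\frac{w_j(p)}{\sqrt{1-\beta_j}} .
\end{equation}
Then, as $t\to+\infty$ along the ray $y-t=p$,
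\begin{align}
S&=\sum_{j=1}^ma_j\sqrt{\kappa_j/2}\;e^{i\arg\phi_j}\sech(X_j+\Delta_j)+Z_qw_+(\cdot\,;p)+o(1)\quad\text{in }L^2(\R_x),\label{Sas}\\
L&=-2\sum_{j=1}^m\kappa_j^2\sech^2(X_j+\Delta_j)+o(1)\quad\text{in every }H^l(\R_x).\label{Las}
\end{align}
\end{theorem}

\begin{proof}
The family $\psi(\eta;R)$, $p\le\eta\le R$, is compact in $L^2$, and the windows shrink to points in the variable $v=x/q$. So, up to $o(1)$ in $L^2$ and uniformly in $\eta$, $\psi$ equals $b_ju_j$ in the $j$th window and $Z_q\psi_+$ outside the windows. Let $\theta_j=\int_{-\infty}^x|u_j|^2dx'=\frac12(1+\tanh X_j)$. Uniformly in $x,\eta,\eta'$ we obtain
\[
K=\begin{cases}K^{v_j}+\theta_jb_j^\dagger b_j+o(1)&\text{in the $j$th window},\\ K^{x/q}+o(1)&\text{outside the windows}.\end{cases}
\]
The bound \eqref{coer} applies to all these kernels with one constant. Replacing $\psi$ and $K$ by their leading terms therefore changes $w$ by $o(1)$ in $L^2(dx\,d\eta)$. By \eqref{glm} and \eqref{rho}, it changes $w(p)$ by $o(1)$ in $L^2$ and $\rho$ by $o(1)$ in $L^1$.

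Outside the windows the leading equation is solved by $Z_qw_+$. In the $j$th window we use
\[
w_j-w_j\circ(K^{v_j}+\theta b_j^\dagger b_j)=(1-\theta\beta_j)\,b_j .
\]
The operator on the left is injective for every $\theta\in[0,1]$. Hence $\beta_j<1$, and the solution is $w_ju_j/(1-\theta_j\beta_j)$. Since
\begin{equation}\label{cosh}
1-\theta_j\beta_j=e^{\Delta_j}\,\frac{\cosh(X_j+\Delta_j)}{\cosh X_j},
\end{equation}
we obtain \eqref{Sas}. We also obtain, for some $\rho_+\in L^1$,
\[
\rho=-\sum_j\partial_x\log(1-\theta_j\beta_j)+q^{-1}\rho_+(x/q)+o(1)\quad\text{in }L^1 .
\]
The last two terms tend to zero in $H^{-1}$, by the Riemann--Lebesgue lemma and the embedding $L^1\subset H^{-1}$. Now \eqref{quad}, \eqref{cosh} and Lemma~\ref{linear}(a) give \eqref{Las} in $H^{-2}$.

Finally, $G^{-1}$ is uniformly bounded, $G_x=-\psi^\dagger\psi$, and $\psi$ is bounded in every $H^l$. Hence $\rho$ is bounded in every $H^l$ as $q\to\infty$. Interpolation gives \eqref{Las} in every $H^l$.
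\end{proof}

\section{Soliton interaction}
Take a nondegenerate $m$-soliton with distinct $v_j$, and add to its data any admissible disturbance supported in a strip $|y|\le R$. The symmetry \eqref{rev} maps $(k_j,\omega_j)$ to $(-k_j^*,-\omega_j^*)$ and preserves nondegeneracy. So Theorem~\ref{asym} describes every ray both before and after the collision.

\subsection{Short wave components}
On each ray the $j$th soliton emerges with its original width and with the amplitude vector $a_j$ of \eqref{shift}. Conservation of $\int S^\dagger S\,dx$ gives
\[
\sum_ja_j(p)^\dagger a_j(p)+\int w_+(v;p)^\dagger w_+(v;p)\,dv=\int S_0(x,p)^\dagger S_0(x,p)\,dx ,
\]
and the incoming waves satisfy the same relation. The intensity of each component is thus shared among the solitons and the radiation. Without the disturbance, $S=\chi B^{-1}c$ has no radiation term, by the proof of Lemma~\ref{linear}(a). Only the exchange among solitons found in ref.~\cite{kvsl} then remains.

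\subsection{Long wave component}
By \eqref{Las}, the long wave on each ray tends uniformly in $x$ to exactly $m$ solitons. Their depths $2\kappa_j^2$ and velocities $v_j$ are the same at $t=-\infty$ and $t=+\infty$. Whatever its size, the disturbance affects them only through phase shifts. This extends the elasticity found in ref.~\cite{kvsl} from collisions between solitons to collisions with arbitrary waves.

\subsection{Waves of finite mass}
For data of finite mass, the conclusion for $S$ holds in the whole plane.

\begin{corollary}
Let the data be admissible, with $S_0\in L^2(\R^2)$ and $\int\sup_x|L_0|\,dy<\infty$. Then there are solutions $S_\pm$ of $i(S_t+S_y)-S_{xx}=0$ such that $\|S(t)-S_\pm(t)\|_{L^2(\R^2)}\to0$ as $t\to\pm\infty$.
\end{corollary}

\begin{proof}
By \eqref{rev} it suffices to show that $e^{it\partial_x^2}S(p,p+t)$ converges in $L^2(dx\,dp)$ as $t\to+\infty$. If the data vanish for large $y$, Theorem~\ref{asym} with $m=0$ gives convergence for each $p$. The norm in $x$ equals $s(p)$, so dominated convergence applies.

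In general, cut off the data smoothly between $y=R$ and $y=R+1$. By \eqref{lip}, the corresponding short waves converge to $S$ in $L^2(\R^2)$ as $R\to\infty$, uniformly in $t\ge0$. So the limit exists for $S$ as well.
\end{proof}

\subsection{Limits of elasticity}
Theorem~\ref{asym} can fail for data that are merely uniformly close to a soliton, and its convergence need not be uniform in $p$. We show this with a resonant solution of the type studied in refs.~\cite{oof,skvl}.

Take any nondegenerate one-soliton $(k_1,\omega,\alpha)$. By the symmetry $(x,\sigma)\mapsto(-x,-\sigma)$ we may assume $\alpha\sigma\alpha^\dagger>0$. The parameters $(-k_1^*,-\omega^*)$ describe the same soliton after a rescaling of $\alpha$, so we may also assume $k_{1R}<0<\omega_R$. Choose any $\kappa_2\in(0,\kappa_1)$, and define $k_2$ by $k_{2R}=-\kappa_2$ and
\[
v_2-\omega_R/\kappa_2=v_1-\omega_R/\kappa_1=:v_0 .
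\]
With $F_j=\phi_je^{-\omega p}$ and $\xi=x-v_0y$ we have $|F_j|=e^{\omega_Rt-\kappa_j\xi}$. For $\omega_1=\omega_2=\omega$, $\alpha_1=\alpha$ and $\alpha_2=\varepsilon\alpha$, solution \eqref{msol} is
\[
S=\frac{\alpha\,(F_1+\varepsilon F_2)}{f},\quad L=-2\partial_x^2\log f,\quad f=1+\frac{\alpha\sigma\alpha^\dagger}{2\omega_R}\int_x^\infty|F_1+\varepsilon F_2|^2dx'.
\]
Here $f$ is comparable to $1+\Theta^2$, where $\Theta^2=|F_1|^2+\varepsilon^2|F_2|^2$.

At $t=0$ the ratio $|F_2|/(1+|F_1|)$ decays exponentially as $\xi\to\pm\infty$. So the data differ from those of the soliton by $O(\varepsilon)$ in every $H^l$, uniformly in $y$.

Now fix $\varepsilon>0$ and let $t\to\infty$. Where $\Theta$ is large, $S$ is small. Where $\varepsilon F_2$ is bounded, $\xi\ge\omega_Rt/\kappa_2-O(1)$, so $F_1\to0$. Hence $S$ approaches the one-soliton $(k_2,\omega,\varepsilon\alpha)$ uniformly in the plane, and so does $L$ near the new crest. The peak of $|S|$ has dropped by the factor $\sqrt{\kappa_2/\kappa_1}$, which can be any number in $(0,1)$. Every bright line soliton is therefore unstable under uniformly small perturbations.

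Finally, cut off this perturbation smoothly between $y=0$ and $y=1$. By section 3.2 the solution for $y\le0$, $t\ge0$ is unchanged, so at each fixed $y\le0$ the outgoing soliton has depth $2\kappa_2^2$. On each fixed ray it has depth $2\kappa_1^2$, by Theorem~\ref{asym}.

\section{Conclusion}
Once its discrete index is replaced by the interval of dependence $[y-t,y]$, the Gram determinant describes every admissible solution of the (2+1) dimensional $(n+1)$-wave LSRI system. The estimate \eqref{coer} excludes singularities for data of any size and for all signs of the nonlinearity. For the determinants of finite order we have given the exact regularity condition.

Along each ray, a disturbance confined to a strip leaves the long wave solitons intact up to phase shifts, while the short waves share their intensity according to \eqref{limit} and \eqref{shift}. At a fixed position $y$ the outcome can be different. Solitons with equal $v_j$ are not covered by Theorem~\ref{asym}, and waves on a nonzero background lie outside the admissible class.

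\end{document}
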